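\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,titlesec}
\usepackage[margin=2.6cm]{geometry}
\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Lc}{\mathsf{L}}
\newcommand{\Rc}{\mathsf{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
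{\Large FINITE CONVERGENT PRESENTATIONS OF\\[5pt] SMALL OVERLAP MONOIDS}

\bigskip\hrule height 1.5pt\bigskip

\begin{minipage}{14cm}\small
\textbf{Abstract --} We determine which monoids satisfying the small overlap condition $C(4)$ admit a finite convergent presentation, that is, a finite complete rewriting system. Such a presentation exists if and only if the monoid has finite derivation type, and this happens if and only if certain walks in an explicit finite graph have bounded length. In that case it is enough to adjoin one column generator for each family of relations. Otherwise we exhibit an infinite family of syzygies that no finite set generates. It follows that almost every one-relation monoid has a finite convergent presentation, whereas a random monoid with many relations has none, on any generating set.

\smallskip\textbf{M.S.C. 2020 --} 20M05, 68Q42, 20F06.
\end{minipage}
\end{center}

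\tableofcontents

\section{Introduction}

\subsection*{Convergent presentations of small overlap monoids}

\subsubsection*{Small overlap monoids}
Small overlap conditions were introduced by Remmers as a counterpart for monoids of small cancellation theory~\cite{Rem}. A \emph{piece} of a presentation is a word that occurs at two different places in the sides of the relations. The presentation satisfies $C(4)$ if no side is a product of three or fewer pieces. Kambites proved that such monoids have a linear time word problem and a regular set of normal forms~\cite{KamI,KamII}, and Mitchell and Tsalakou gave an explicit normal form algorithm~\cite{MT}. Almost all finite presentations satisfy $C(4)$~\cite{KamG}, so these are the typical finitely presented monoids.

\subsubsection*{The finite convergence problem}
A regular set of normal forms is much weaker than a finite convergent presentation. To our knowledge, it was not known whether every $C(4)$ monoid admits such a presentation, and thus whether a typical finitely presented monoid does.

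For monoids with a single relation, the existence of a finite convergent presentation is a long-standing open problem, see~\cite{NB}. Two necessary conditions are known to hold: Kobayashi proved that these monoids have finite derivation type~\cite{Kob}, and Gray and Steinberg proved that they are of type $FP_\infty$~\cite{GS}. Finite convergent presentations are known for particular families, see for instance~\cite{CM}.

\subsubsection*{Column generators and syzygies}
We follow the method that Hage and Malbos use for plactic monoids~\cite{HM}. One first adjoins redundant generators, which in their case are the columns of~\cite{BCCL,CGM}, until normal forms can be recognised locally. One then relates convergence to the relations amongst the relations, or \emph{syzygies}, through Squier's theorem~\cite{Squ}. Here a column generator names the common value of the sides of a relation. This device goes back to Kapur and Narendran~\cite{KN}.

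For plactic monoids the syzygies are finitely generated. For small overlap monoids this can fail. Consider the $C(4)$ presentation
\begin{equation}\label{E:example}
\langle\, a,s,t,x,y \mid axa=aya,\ as=ta \,\rangle .
\end{equation}
In the word $axa\,s^\ell\,xa$, the second letter $a$ can travel across $s^\ell$. It must be at the left end to exchange $x$ and $y$ there, and at the right end to do so at the other end. The two exchanges commute, but for a reason that involves the whole word. This gives a new syzygy for every $\ell$. Syzygies produced by a travelling letter already occur in Squier's example~\cite{Squ}. We prove that for $C(4)$ monoids this phenomenon is the only obstruction to finite convergence.

\subsection*{Organisation and main results of the article}

\subsubsection*{Frames}
In Section~\ref{S:frames} we describe the congruence classes of a $C(4)$ presentation. The words of a class are the solutions of a system of constraints between consecutive positions of a sequence, called the \emph{frame} of the class. This is a two-sided version of the analysis by prefixes in~\cite{KamI}. We prove it from scratch.

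\subsubsection*{Column presentation}
In Section~\ref{S:column} we attach to a $C(4)$ presentation $\Sigma$ a finite \emph{transport graph} with two distinguished sets of vertices, the \emph{suffix forks} and the \emph{prefix forks}. We call $\Sigma$ \emph{bounded} if the walks from a suffix fork to a prefix fork have bounded length. For bounded $\Sigma$ we construct a finite convergent presentation $\Col(\Sigma)$.

\subsubsection*{Coherence}
In Section~\ref{S:coherence} we show that unbounded presentations have infinitely generated syzygies. This gives the main result.

\begin{quote}
\textbf{Theorem \ref{T:main}.} \emph{For a monoid $\M$ with a finite $C(4)$ presentation $\Sigma$, the following are equivalent: $\Sigma$ is bounded; $\M$ has a finite convergent presentation; $\M$ has finite derivation type.}
\end{quote}

\subsubsection*{Applications and perspectives}
In Section~\ref{S:applications} we deduce that every one-relation $C(4)$ monoid has a finite convergent presentation (Corollary~\ref{C:one}), and we treat random presentations (Theorem~\ref{T:random}). With one relation, a finite convergent presentation exists with probability tending to $1$. With a fixed number $k\geq 2$ of relations, the probability stays away from $0$ and $1$. With a growing number of relations, at density less than $1/6$, it tends to $0$.

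We do not settle the one-relation problem outside the class $C(4)$. Our description of congruence classes also does not cover the condition $C(3)$.

\section{Frames of small overlap monoids}\label{S:frames}

\subsection{Presentations of monoids}

\subsubsection{Convergent presentations}
A \emph{finite presentation} $\Sigma=\langle A\mid R\rangle$ consists of a finite alphabet $A$ and a finite set $R$ of pairs $(u,v)$ of distinct words on $A$. A \emph{rewriting step} replaces a word $xuy$ by $xvy$, where $(u,v)\in R$. The presentation is \emph{convergent} if there is no infinite sequence of rewriting steps and every congruence class contains exactly one word to which no step applies.

\subsubsection{Finite derivation type}
The \emph{derivation graph} of $\Sigma$ has the words as vertices and the rewriting steps as edges. Paths may use edges in both directions. Two steps acting on disjoint factors of a word span an \emph{exchange square}. A set $\Gamma$ of loops is a \emph{homotopy basis} if every component of the graph becomes simply connected when discs are attached along the exchange squares and along the loops $x\gamma y$, for $\gamma\in\Gamma$ and all words $x,y$. The pair $(\Sigma,\Gamma)$ is then a \emph{coherent presentation}. A monoid has \emph{finite derivation type} if it has a finite presentation with a finite homotopy basis.

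\begin{theorem}[Squier, \cite{Squ}]\label{T:squier}
If a monoid has finite derivation type, then each of its finite presentations has a finite homotopy basis. A monoid with a finite convergent presentation has finite derivation type.
\end{theorem}

\subsubsection{The condition $C(4)$}
A \emph{side} of $\Sigma$ is a word that belongs to a pair of $R$. The equivalence relation generated by $R$ partitions the set of sides into \emph{families}, each with at least two elements. A \emph{place} of a word $p$ is a triple $(r,x,y)$ such that $r$ is a side and $r=xpy$. A \emph{piece} is a word that is empty or has at least two places. A factor of a piece is a piece. The presentation satisfies $C(4)$ if no side is a product of three or fewer pieces. A word used in several relations counts here as a single side, so this is the weaker of the two forms of the condition found in the literature.

From now on, $\Sigma$ is a finite $C(4)$ presentation. If $p$ and $q$ are pieces that are respectively a prefix and a suffix of a side $r$, they cannot overlap, and
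\begin{equation}\label{E:core}
r=pzq,\quad\text{where $z$ is not a piece.}
\end{equation}

\subsection{Frames and fillings}

\subsubsection{Frames}
A \emph{frame} of length $n\geq 0$ is a sequence $F=(\rho_1,p_1,\rho_2,\dots,p_{n-1},\rho_n)$ with the following properties.
\begin{enumerate}[{\bf i)}]
\item Each $\rho_i$ is either a family or a set consisting of one letter. The index $i$ is called a \emph{cell} in the first case and \emph{inert} in the second.
\item Each $p_i$ is a piece that is a suffix of some word of $\rho_i$ and a prefix of some word of $\rho_{i+1}$. It is empty if $i$ or $i+1$ is inert.
\end{enumerate}
A \emph{chain} is a non-empty frame in which every index is a cell and every $p_i$ is non-empty. Each interval $[a,b]$ of indices defines a subframe.

\subsubsection{Fillings}
For a sequence $r=(r_1,\dots,r_n)$ with $r_i\in\rho_i$, and for $1\leq i<n$, consider the conditions
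\[
\Rc_i:\ \text{$p_i$ is a suffix of $r_i$},\qquad\qquad
\Lc_{i+1}:\ \text{$p_i$ is a prefix of $r_{i+1}$}.
\]
By convention, $\Rc_0$ and $\Lc_{n+1}$ always hold. The sequence $r$ is a \emph{filling} if, for each $1\leq i<n$, at least one of $\Rc_i$ and $\Lc_{i+1}$ holds. Its \emph{word} $w(r)$ is obtained from $r_1\cdots r_n$ by erasing one copy of each $p_i$, at the end of $r_i$ if $\Rc_i$ holds, or at the beginning of $r_{i+1}$ if $\Lc_{i+1}$ holds. When both hold, the two erasures give the same word.

The \emph{span} of $i$ is the word $r_i$, without its prefix $p_{i-1}$ if $\Rc_{i-1}$ fails, and without its suffix $p_i$ if $\Lc_{i+1}$ fails. The spans occur in order in $w(r)$ and cover it. The spans of $i$ and $i+1$ overlap in $p_i$ if $\Rc_i$ and $\Lc_{i+1}$ both hold, and are adjacent otherwise. The \emph{core} of $i$ is what remains of its span once these overlaps are removed. By \eqref{E:core}, \emph{the core of a cell is not a piece}. In particular it is non-empty.

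\subsubsection{Open intervals}\label{SSS:open}
An interval $[a,b]$ is \emph{open} for $r$ if $\Rc_{a-1}$ and $\Lc_{b+1}$ hold. In this case $w(r)=x\,w(r|_{[a,b]})\,y$, where $x$ and $y$ depend only on the entries of $r$ outside $[a,b]$. Replacing $r|_{[a,b]}$ by any filling $s$ of the subframe gives a filling of $F$, whose word is $x\,w(s)\,y$.

We call a cell $i$ open if $[i,i]$ is open. Its span is then the whole side $r_i$. A \emph{move} changes the side at one open cell. It does not change the element of the monoid represented by $w(r)$.

\begin{lemma}\label{L:connected}
Any two fillings of a frame are related by moves. If $n\geq1$, every filling has an open index, and the index $1$ is open for some filling.
\end{lemma}

\begin{proof}
Let $i$ be the least index such that $\Lc_{i+1}$ holds. If $i=1$, it is open. If $i>1$, then $\Lc_i$ fails, so $\Rc_{i-1}$ holds and $i$ is an open cell. Replacing $r_i$ by a side that begins with $p_{i-1}$ makes $\Lc_i$ hold. By iteration we reach a filling for which $1$ is open. We can then make $r_1$ equal to a fixed word of $\rho_1$, ending with $p_1$ if $n>1$. Now $[2,n]$ is open, and we conclude by induction on $n$.
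\end{proof}

\begin{lemma}\label{L:injective}
Distinct fillings of a frame have distinct words.
\end{lemma}

\begin{proof}
Suppose that $w(r)=w(r')$, and let $i$ be the first index with $r_i\neq r'_i$. It is a cell. The part of the word that precedes the span of $i$ depends only on $r_1,\dots,r_{i-1}$, so the two spans of $i$ start at the same position. The shorter one is then a factor of the distinct sides $r_i$ and $r'_i$, hence a piece. This is impossible, since it contains a core.
\end{proof}

\begin{lemma}\label{L:occurrence}
An occurrence of a side $s$ in $w(r)$ is of one of the following two kinds.
\begin{enumerate}[{\bf i)}]
\item It is the span of an open cell.
\item It has the form $s=pzq$, where $z$ is a non-empty run of consecutive inert letters and $p,q$ are pieces. If $p$ is non-empty, it is a suffix of the side at a cell immediately before $z$. If $q$ is non-empty, it is a prefix of the side at a cell immediately after $z$.
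\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the occurrence meets the span of a cell $i$ in a word that is not a piece. This word has only one place, so $s=r_i$ and the occurrence is aligned with the span. Assume that $\Rc_{i-1}$ fails. Then the prefix $p_{i-1}$ of the occurrence ends where the span of the cell $i-1$ ends. Being a piece, it does not contain the core of $i-1$, so it is a suffix of this span. As $\Lc_i$ holds, this span is a suffix of $r_{i-1}$. Thus $\Rc_{i-1}$ holds, a contradiction. Symmetrically, $\Lc_{i+1}$ holds, and we are in case {\bf i)}.

Suppose now that the occurrence meets the span of every cell in a piece. Then it contains the core of no cell. If it contained no inert letter, it would lie in the union of at most two consecutive spans, and $s$ would be a product of two pieces. So it contains inert letters. They are consecutive, and they form a word $z$. What lies before or after $z$ is contained in the span of the adjacent cell. This is case {\bf ii)}.
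\end{proof}

\subsection{Saturated frames}

\subsubsection{Enlargements}
A frame is \emph{saturated} if no occurrence of kind {\bf ii)} exists in the word of any of its fillings. For instance, a frame without inert indices is saturated.

Suppose that $F$ is not saturated, and let $s=pzq$ be an occurrence of kind {\bf ii)}. Replace the run $z$ by a single cell that carries the family of $s$ and is joined to its neighbours by $p$ and $q$. We call the resulting frame $F'$ an \emph{enlargement} of $F$. Since $s$ begins with $p$ and ends with $q$, \emph{every} filling of $F$ extends to a filling of $F'$ with the same word, by putting $s$ at the new cell. An enlargement decreases the number of inert indices. So finitely many enlargements turn any frame into a saturated one.

\begin{proposition}\label{P:frame}
\begin{enumerate}[{\bf i)}]
\item For each congruence class there is a unique saturated frame such that $r\mapsto w(r)$ is a bijection from its fillings to the class. Every rewriting step in the class is a move.
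\item Let $s,s'$ be fillings of a chain $\chi$, and let $x,y$ be words. In the saturated frame of the class of $x\,w(s)\,y$, some interval has subframe $\chi$, and the fillings with words $x\,w(s)\,y$ and $x\,w(s')\,y$ restrict to $s$ and $s'$ on this interval and agree outside it.
\end{enumerate}
\end{proposition}

\begin{proof}
Any word is the word of a frame whose indices are all inert. By enlargements, it is the word of a filling of a saturated frame. By Lemma~\ref{L:occurrence}, the words of this frame are closed under applying relations, and each such step is a move. By Lemmas~\ref{L:connected} and~\ref{L:injective}, they form one class, in bijection with the fillings.

We prove uniqueness by induction on the length of the frame. The empty frame is the only one that has the empty word. Otherwise, by Lemmas~\ref{L:connected} and~\ref{L:occurrence}, the index $1$ is a cell if and only if some word of the class begins with a side, and $\rho_1$ is then the family of that side. If $1$ is inert, $\rho_1$ is given by the first letter of the words of the class. Put $p_1$ empty if $n=1$. The piece $p_1$ is non-empty if and only if, in some word of the class, a side at the beginning overlaps another occurrence of a side, and $p_1$ is then this overlap. Indeed, if $p_1$ is non-empty, choose $r_1$ ending with $p_1$ and each later $r_i$ beginning with $p_{i-1}$; the cells $1$ and $2$ are then both open. The converse follows from Lemma~\ref{L:occurrence}.

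So the class determines $\rho_1$ and $p_1$. Choose $u=u'p_1$ in $\rho_1$ and a word $w$ of the class that begins with $u$. In any saturated frame of the class, the filling $r$ with word $w$ has $r_1=u$, and $w=u'\,w(r|_{[2,n]})$. The subframe $[2,n]$ is saturated, since each of its fillings extends by $u$. It is thus determined by induction. This proves {\bf i)}.

For {\bf ii)}, form the frame that consists of the letters of $x$, the chain $\chi$ and the letters of $y$, joined by empty pieces. Enlarge it until it is saturated. The chain $\chi$ remains a subframe, and the two fillings receive the same side at each new cell. The resulting frame is the one of {\bf i)}, by uniqueness.
\end{proof}

\section{Column presentation of small overlap monoids}\label{S:column}

\subsection{The transport graph}

\subsubsection{Transport graph and forks}
The \emph{transport graph} of $\Sigma$ has the non-empty pieces as vertices. It has an arrow $p\to q$ if there is a family in which some side begins with $p$, some side ends with $q$, and \emph{no side does both}. A vertex is a \emph{suffix fork} if it is a suffix of two distinct sides of one family. It is a \emph{prefix fork} if it is a prefix of two distinct sides of one family.

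The presentation $\Sigma$ is \emph{bounded} if the directed walks from a suffix fork to a prefix fork have bounded length. Let $N$ be the number of vertices. A walk of length at least $N$ contains a cycle, which can be repeated. So $\Sigma$ is bounded if and only if all these walks have length less than $N$. In particular, boundedness is decidable.

\subsubsection{Free cells and transport cells}\label{SSS:transport}
In a chain of length $n$, a cell $i$ with $1<i<n$ is \emph{free} if some side of $\rho_i$ begins with $p_{i-1}$ and ends with $p_i$. Otherwise it is a \emph{transport cell}, and $p_{i-1}\to p_i$ is an arrow of the transport graph. At a transport cell $i$ of a filling, $\Lc_i$ implies that $\Rc_i$ fails, and hence that $\Lc_{i+1}$ holds.

\subsection{Column presentation}

In the rest of this section, $\Sigma$ is bounded.

\subsubsection{Column generators}
For each family $\rho$, adjoin a new letter $c_\rho$, called a \emph{column generator}, with the relations $u=c_\rho$ for $u\in\rho$. The monoid is unchanged, and the family $\rho$ acquires the extra side $c_\rho$. This letter has only one place. So the pieces, the transport graph and the forks are unchanged, and $C(4)$ still holds. In this section, frames and fillings refer to the extended presentation.

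A cell $i$ is a \emph{column} of a filling $r$ if $r_i$ is a column generator. We write $C(r)$ for the set of columns of $r$. In a chain, $\Lc_i$ fails at a column $i>1$ and $\Rc_i$ fails at a column $i<n$. Hence an interval whose two ends are columns is open.

\subsubsection{An order on cells}
Let $\cP$ be the set of vertices from which some walk of length at least $N$ leads to a prefix fork. It has the following properties.
\begin{enumerate}[{\bf P1)}]
\item If $p\to q$ is an arrow and $q\in\cP$, then $p\in\cP$. Thus a walk that starts outside $\cP$ stays outside $\cP$.
\item No suffix fork lies in $\cP$, because $\Sigma$ is bounded.
\item A walk from a vertex outside $\cP$ to a prefix fork has length less than $N$.
\end{enumerate}
In a frame, for each non-empty $p_i$, put $i\prec i+1$ if $p_i\in\cP$, and $i+1\prec i$ otherwise. The transitive closure, also denoted by $\prec$, is a strict partial order on the indices. Its restriction to an interval is the order of the corresponding subframe.

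\subsubsection{An order on fillings}
Fix a total order on the sides. For fillings $r,r'$ of the same frame, we say that $r'$ \emph{improves} $r$ in the two following cases.
\begin{enumerate}[{\bf i)}]
\item $C(r')\neq C(r)$, and for every $i\in C(r)\setminus C(r')$ there is $j\in C(r')\setminus C(r)$ with $i\prec j$.
\item $C(r')=C(r)$, and $r'$ is lexicographically smaller than $r$.
\end{enumerate}
Case {\bf i)} is the multiset order of~\cite{DM}. There is no cycle of improvements. To see this, extend $\prec$ to a total order and give the $k$-th index the weight $2^k$. The total weight of the columns increases in case {\bf i)} and is constant in case {\bf ii)}.

\subsubsection{Column presentation}
The \emph{column presentation} $\Col(\Sigma)$ has as generators the letters of $A$ and the column generators. Its rules are
\[
w(s)\Rightarrow w(s'),
\]
where $s,s'$ are fillings of a chain of length at most $N+3$ and $s'$ improves $s$. There are finitely many rules. They hold in the monoid by Lemma~\ref{L:connected}. Chains of length $1$ give the rules $u\Rightarrow c_\rho$ for all the original sides $u\in\rho$. So $\Col(\Sigma)$ presents the same monoid as $\Sigma$.

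\begin{theorem}\label{T:column}
If $\Sigma$ is a bounded $C(4)$ presentation, then $\Col(\Sigma)$ is a finite convergent presentation of the monoid presented by $\Sigma$.
\end{theorem}

By Proposition~\ref{P:frame}, a rewriting sequence takes place among the finitely many fillings of one saturated frame. Each step improves the filling on an interval and leaves the rest unchanged, so it improves the whole filling. Hence $\Col(\Sigma)$ terminates.

Call a filling of a chain \emph{stable} if it cannot be improved on any open interval of length at most $N+3$. Let $r$ be a filling of a saturated frame such that no rule applies to $w(r)$. The maximal chains of the frame are open intervals. By~\ref{SSS:open}, the restriction of $r$ to each of them is stable. To prove Theorem~\ref{T:column}, it thus remains to show that \emph{a chain has at most one stable filling}. This is done in the following five lemmas.

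\subsection{Stable fillings}

We fix a chain of length $n$. Two distinct cells are said to \emph{conflict} if no free cell lies strictly between them. We write $(a,b)$ for the set of indices strictly between $a$ and $b$.

\begin{lemma}\label{L:feasible}
A non-empty set of cells is the set of columns of a filling if and only if no two of its elements conflict.
\end{lemma}

\begin{proof}
If $a<b$ are conflicting columns, then $\Rc_a$ fails and $\Lc_{a+1}$ holds. By~\ref{SSS:transport}, $\Lc_b$ holds, which is impossible at a column.

Conversely, consider a set without conflicts. Between two consecutive elements $a<b$, choose a free cell $g$ and put there a side satisfying $\Lc_g$ and $\Rc_g$. Use sides satisfying $\Lc$ on $(a,g)$ and sides satisfying $\Rc$ on $(g,b)$. Use sides satisfying $\Rc$ before the first element, and sides satisfying $\Lc$ after the last one. This is a filling with the prescribed columns.
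\end{proof}

We will also apply this lemma to subchains, in order to construct improvements. In the next three lemmas, $r$ is a stable filling.

\begin{lemma}\label{L:shape}
The filling $r$ has a column, and it has the following shape.
\begin{enumerate}[{\bf i)}]
\item If $b$ is the first column, then $\Lc_i$ fails for $1<i\leq b$. If $a$ is the last column, then $\Rc_i$ fails for $a\leq i<n$.
\item If $a<b$ are consecutive columns, there are cells $a<g\leq h<b$, with $h\leq g+1$, such that $g$ and $h$ satisfy both $\Lc$ and $\Rc$, the cells of $(a,g)$ satisfy $\Lc$ but not $\Rc$, and the cells of $(h,b)$ satisfy $\Rc$ but not $\Lc$.
\end{enumerate}
\end{lemma}

\begin{proof}
By stability, every open cell is a column, and there is an open cell by Lemma~\ref{L:connected}. Hence, if $\Rc_{i-1}$ holds and $i$ is not a column, then $\Lc_{i+1}$ fails and $\Rc_i$ holds. This implication can be iterated up to the next column. Starting from $\Rc_0$, it gives the first statement of {\bf i)}. The second is symmetric.

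For {\bf ii)}, note that $\Lc_{a+1}$ and $\Rc_{b-1}$ hold, and that $b>a+1$. Let $g$ be the first cell of $(a,b)$ that satisfies $\Rc$, and $h$ the last one that satisfies $\Lc$. Since $r$ is a filling, the cells of $(a,g]$ satisfy $\Lc$ and those of $[h,b)$ satisfy $\Rc$. In particular $g\leq h$. Iterating the implication from $\Rc_g$ shows that $\Lc_i$ fails for $g+2\leq i\leq b$. So $h\leq g+1$.
\end{proof}

We keep the notation $a,g,h,b$. The cells before the first column form the \emph{initial segment}, and the cells after the last column form the \emph{final segment}.

\begin{lemma}\label{L:local}
\begin{enumerate}[{\bf a)}]
\item If $a<n$ is a column and $p_a\in\cP$, then $a$ is not the last column, and $g=h=a+1$.
\item If $b>1$ is a column and $p_{b-1}\notin\cP$, then $b$ is not the first column, and $g=h=b-1$.
\item There is no free cell in $(h,b)$, nor in the initial segment.
\item There is no free cell in the final segment. If $f\in(a,g)$ is free, then $f\leq a+N$ and $g=h=f+1$. In particular, no cell of $(a,h-1)$ is free.
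\item If $a<b$ are consecutive columns and $p_{b-1}\notin\cP$, then $p_a\notin\cP$ and no cell of $(a,b-1)$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf a)} We have $a\prec a+1$. If $\Lc_{a+2}$ held, the interval $[a,a+1]$ would be open, and replacing the set of columns $\{a\}$ by $\{a+1\}$ would be an improvement. So $\Lc_{a+2}$ fails, and we conclude by Lemma~\ref{L:shape}. The proof of {\bf b)} is symmetric.

{\bf c)} Let $f$ be the last free cell of the interval considered, and let $b$ be the next column. The side $r_f$ satisfies $\Rc$ but not $\Lc$, while another side of $\rho_f$ satisfies both. So $p_f$ is a suffix fork. The cells of $(f,b)$ give a walk from $p_f$ to $p_{b-1}$, so $p_{b-1}\notin\cP$ by P1 and P2. By {\bf b)}, $b$ is not the first column and $(h,b)$ is empty. This is a contradiction.

{\bf d)} Let $f$ be the first free cell of $(a,g)$, or of the final segment, with $a$ the preceding column. As in {\bf c)}, $p_{f-1}$ is a prefix fork. It is reached from $p_a$ by a walk of length $f-1-a$. By {\bf a)} we have $p_a\notin\cP$, so $f\leq a+N$ by P3.

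Suppose that $\Lc_{f+2}$ holds. Then $[a,f+1]$ is open, of length at most $N+2$, and its only column is $a$. Since $f$ is free, the set $\{a,f+1\}$ has no conflict, and it gives an improvement. So $\Lc_{f+2}$ fails. By Lemma~\ref{L:shape}, $f$ is not in the final segment, and $g=h=f+1$. In particular, $f$ is the only free cell of $(a,g)$.

{\bf e)} By {\bf b)} we have $g=b-1$, and $b\prec g$. If $p_a\in\cP$, then $g=a+1$ by {\bf a)}, and $a\prec g$. So $\{g\}$ improves $\{a,b\}$ on the open interval $[a,b]$ of length $3$. If some $f\in(a,g)$ is free, then $b=f+2\leq a+N+2$ by {\bf d)}. So $\{a,g\}$, which has no conflict, improves $\{a,b\}$ on the open interval $[a,b]$ of length at most $N+3$. Both cases contradict stability.
\end{proof}

\begin{lemma}\label{L:dominated}
Every cell $j$ that is not a column conflicts with a column $k$ such that $j\prec k$. Consequently, all the stable fillings of the chain have the same columns.
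\end{lemma}

\begin{proof}
We use Lemma~\ref{L:local} and the two following consequences of P1. If $j<b$, no cell of $(j,b)$ is free and $p_{b-1}\in\cP$, then $j\prec b$. If $a<j$, no cell of $(a,j)$ is free and $p_a\notin\cP$, then $j\prec a$. In both situations the two cells conflict.

If $j$ is in the initial segment, the first column is suitable, by {\bf b)} and {\bf c)}. If $j$ is in the final segment, the last column is suitable, by {\bf a)} and {\bf d)}. Now let $j$ lie between consecutive columns $a<b$.
\begin{itemize}
\item If $p_{b-1}\notin\cP$, take $k=a$, by {\bf e)}.
\item If $p_{b-1}\in\cP$ and $j\geq h$, take $k=b$, by {\bf c)}.
\item If $p_{b-1}\in\cP$ and $j<h$, then $h>a+1$, so $p_a\notin\cP$ by {\bf a)}. Take $k=a$, by {\bf d)}.
\end{itemize}

Suppose that two stable fillings have different sets of columns $C$ and $C'$. Let $j$ be $\prec$-maximal in their symmetric difference, say $j\in C\setminus C'$. It conflicts with some $k\in C'$ such that $j\prec k$. By Lemma~\ref{L:feasible} we have $k\notin C$, which contradicts the maximality of $j$.
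\end{proof}

\begin{lemma}\label{L:unique}
A chain has at most one stable filling.
\end{lemma}

\begin{proof}
Let $r\neq r'$ be stable fillings. They have the same columns. Let $j$ be the last index such that $r_j\neq r'_j$. It is not a column, and $\Lc_{j+1}$ has the same truth value for $r$ and $r'$. We apply Lemmas~\ref{L:shape} and~\ref{L:local} to both fillings.

\medskip\noindent{\bf Case 1: $\Lc_{j+1}$ fails.} Then $r_j$ and $r'_j$ both end with $p_j$, so $p_j$ is a suffix fork. The cell $j$ is not in the final segment. Let $b$ be the next column. The cells of $(j,b)$ lie in $(h,b)$ or in the initial segment, so they are transport cells by {\bf c)}. Hence $p_{b-1}\notin\cP$. By {\bf b)}, there is a preceding column $a$, and $g=h=b-1$ for both fillings. As $\Lc_{j+1}$ fails, $j=b-1$. By {\bf e)}, $p_a\notin\cP$ and no cell of $(a,j)$ is free. Put $I=[a,b]$.

\medskip\noindent{\bf Case 2: $\Lc_{j+1}$ holds.} Then $j$ is not in the initial segment. Let $a$ be the preceding column. For each of the two fillings, $j$ lies in the final segment or in $(a,h)$. By {\bf a)} and {\bf d)}, $p_a\notin\cP$ and no cell of $(a,j)$ is free. Put $I=[a,j]$.

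\medskip
In both cases $\Lc_j$ holds for $r$ and $r'$, so $p_{j-1}$ is a prefix fork. It is reached from $p_a\notin\cP$ by a walk of length $j-1-a$, so $j\leq a+N$ by P3. Thus $I$ has length at most $N+2$, and it is open for both fillings. The restrictions of $r$ and $r'$ to $I$ are distinct and have the same columns, so one of them improves the other. This contradicts stability.
\end{proof}

This completes the proof of Theorem~\ref{T:column}.

\begin{example}
Consider $\langle\,a,s,t,x,y\mid as=ta,\ ax=ay\,\rangle$. The only non-empty piece is $a$, and the first relation gives a loop $a\to a$. The vertex $a$ is a prefix fork and not a suffix fork. So the presentation is bounded and $\cP=\{a\}$. Let $c$ and $d$ be the column generators of the two families. The rules of the column presentation include
\[
as\Rightarrow c,\quad ta\Rightarrow c,\quad ax\Rightarrow d,\quad ay\Rightarrow d,\quad cs\Rightarrow tc,\quad cx\Rightarrow td,\quad cy\Rightarrow td .
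\]
The column travels to the right until it reaches the fork and erases the choice between $x$ and $y$. In the mirror presentation it travels to the left. In general, the set $\cP$ selects the direction at each piece.
\end{example}

\section{Coherent presentations of small overlap monoids}\label{S:coherence}

\subsection{Syzygies of unbounded presentations}

We return to the presentation $\Sigma$, without column generators.

\begin{proposition}\label{P:negative}
If $\Sigma$ is not bounded, it has no finite homotopy basis.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a finite set of loops. Choose a walk $p_0\to\dots\to p_\ell$ from a suffix fork to a prefix fork, where $\ell$ exceeds the length of every word on a loop of $\Gamma$. Let $\rho_0$ be a family with distinct sides $u,u'$ ending with $p_0$. Let $\rho_{\ell+1}$ be a family with distinct sides $v,v'$ beginning with $p_\ell$. For $1\leq i\leq \ell$, let $\rho_i$ be a family that defines the arrow $p_{i-1}\to p_i$. Then
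\[
\chi=(\rho_0,p_0,\rho_1,\dots,p_\ell,\rho_{\ell+1})
\]
is a chain, indexed here from $0$, and $1,\dots,\ell$ are transport cells. A chain is saturated. So the words of its fillings are the vertices of one component $D$ of the derivation graph, and the edges of $D$ are moves.

\medskip\noindent{\bf The component $D$ has no exchange square.}
Let $i<j$ be open cells of a filling, with $j\geq i+2$. As $\Lc_{i+1}$ holds, it follows from~\ref{SSS:transport} that $\Rc_{j-1}$ fails. This contradicts the fact that $j$ is open. So two open cells are consecutive, and their spans overlap. By Lemma~\ref{L:occurrence}, no word of $D$ contains two disjoint occurrences of sides.

\medskip\noindent{\bf An invariant of loops.}
Let $\alpha$ be the indicator function of $u'$ on $\rho_0$, and $\beta$ that of $v'$ on $\rho_{\ell+1}$. To an edge of $D$ traversed from $w(r)$ to $w(r')$, assign the integer
\[
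\omega=\alpha(r_0)\,\big(\beta(r'_{\ell+1})-\beta(r_{\ell+1})\big).
\]
An edge changes only one cell, so $\omega$ changes sign when the edge is reversed. We extend $\omega$ to paths additively. It vanishes on a loop that never changes the last cell. It also vanishes on a loop that never changes the first cell, because the sum then telescopes.

Consider a loop $x\gamma y$ of $D$, with $\gamma\in\Gamma$. If it changes the first cell, then $x$ is empty, since the span of this cell starts the word. If it changes the last cell, then $y$ is empty. Every word of $D$ has length at least $\ell+2$, so $x$ and $y$ are not both empty. Hence $\omega(x\gamma y)=0$.

\medskip\noindent{\bf A loop on which $\omega$ does not vanish.}
For $1\leq i\leq \ell$, choose sides $e_i$ and $e'_i$ of $\rho_i$ that satisfy $\Lc_i$ and $\Rc_i$ respectively. For $U\in\{u,u'\}$ and $V\in\{v,v'\}$, put
\[
E(U,V)=(U,e_1,\dots,e_\ell,V),\qquad E'(U,V)=(U,e'_1,\dots,e'_\ell,V).
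\]
Moves at the cells $1,\dots,\ell$, in this order, lead from $E(U,V)$ to $E'(U,V)$. The first cell is open in $E(U,V)$, and the last cell is open in $E'(U,V)$. A move is realised by a path of rewriting steps at the cell concerned. We thus obtain a loop
\[
\begin{array}{ccccccc}
E(u,v)&\longrightarrow&E(u',v)&\longrightarrow&E'(u',v)&\longrightarrow&E'(u',v')\\
\uparrow&&&&&&\downarrow\\
E'(u,v)&\longleftarrow&E'(u,v')&\longleftarrow&E(u,v')&\longleftarrow&E(u',v').
\end{array}
\]
Only two of its arrows change the last cell. The arrow from $E'(u',v)$ to $E'(u',v')$ contributes $1$ to $\omega$, and the arrow from $E'(u,v')$ to $E'(u,v)$ contributes $0$. So $\omega$ takes the value $1$ on this loop, while it vanishes on the boundary of every disc attached to $D$. Therefore $\Gamma$ is not a homotopy basis.
\end{proof}

\subsection{Finite convergence and finite derivation type}

\begin{theorem}\label{T:main}
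Let $\M$ be a monoid with a finite $C(4)$ presentation $\Sigma$. The following conditions are equivalent, and they can be decided from $\Sigma$.
\begin{enumerate}[{\bf i)}]
\item The presentation $\Sigma$ is bounded.
\item The monoid $\M$ has a finite convergent presentation on the generators of $\Sigma$ together with one additional generator for each family.
\item The monoid $\M$ has a finite convergent presentation.
\item The monoid $\M$ has finite derivation type.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T:column} shows that {\bf i)} implies {\bf ii)}, which implies {\bf iii)}. By Theorem~\ref{T:squier}, {\bf iii)} implies {\bf iv)}, and {\bf iv)} implies that $\Sigma$ has a finite homotopy basis. Then {\bf i)} holds by Proposition~\ref{P:negative}. Condition {\bf i)} concerns walks in a finite graph and is decidable.
\end{proof}

\begin{example}
In the presentation~\eqref{E:example}, the only non-empty piece is $a$, so no side is a product of pieces. The relation $axa=aya$ makes $a$ both a suffix fork and a prefix fork. The relation $as=ta$ gives a loop $a\to a$. So this two-relation monoid has no finite convergent presentation, although it satisfies $C(n)$ for every $n$. Thus no small overlap condition $C(n)$ implies finite convergence.
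\end{example}

\section{One-relation monoids and random monoids}\label{S:applications}

\subsection{One-relation monoids}

\begin{corollary}\label{C:one}
A monoid with a $C(4)$ presentation $\langle A\mid u=v\rangle$ has a finite convergent presentation on $|A|+1$ generators.
\end{corollary}

\begin{proof}
Let $P$ and $Q$ be the longest common prefix and the longest common suffix of $u$ and $v$. Suppose that a walk of positive length leads from a suffix fork $p$ to a prefix fork $q$. Then $|p|\leq|Q|$ and $|q|\leq|P|$.

Let $p\to p'$ be the first arrow of the walk. Some side ends with $p'$, and this side does not begin with $p$. So $p$ is a prefix of exactly one of $u$ and $v$, which gives $|p|>|P|$. In the same way, the last arrow gives $|q|>|Q|$. Thus $|P|<|Q|<|P|$, a contradiction. So the presentation is bounded, and Theorem~\ref{T:main} applies.
\end{proof}

\subsection{Random monoids}

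\subsubsection{Random presentations}
Fix an alphabet with $m\geq2$ letters. For each $n$, choose a number $k=k(n)$ of relations, and choose arbitrary lengths between $n$ and $2n$ for their $2k$ sides. Then draw all the letters of the sides independently and uniformly. Let $\pi_n$ be the probability that the resulting monoid has a finite convergent presentation.

\begin{theorem}\label{T:random}
\begin{enumerate}[{\bf i)}]
\item If $k=1$, then $\pi_n\to1$.
\item If $k\geq2$ is fixed, then $(1-1/m)^k\leq\liminf\pi_n\leq\limsup\pi_n\leq1-m^{-8}$.
\item If $k\to\infty$ and $k\leq m^{dn}$ for some $d<1/6$, then $\pi_n\to0$. Moreover, with probability tending to $1$, the monoid does not have finite derivation type.
\end{enumerate}
\end{theorem}

\begin{proof}
We first recall why $C(4)$ is generic, see~\cite{KamG}. Put $\lambda=\lceil n/3\rceil$. The sides have at most $4kn$ positions in all. The factors of length $\lambda$ that start at two given distinct positions are equal with probability $m^{-\lambda}$, even if they overlap. In all three cases, $(4kn)^2m^{-\lambda}$ tends to $0$. So, with probability tending to $1$, the $2k$ sides are distinct and every piece has length less than $n/3$. The presentation then satisfies $C(4)$, and its families are its $k$ relations. Statement {\bf i)} now follows from Corollary~\ref{C:one}.

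With probability $(1-1/m)^k$, the two sides of each relation begin with different letters. There is then no prefix fork, so the presentation is bounded. This gives the lower bound in {\bf ii)}.

Fix distinct letters $a$ and $b$, and consider the two following types of relation:
\[
a\cdots a=a\cdots a,\qquad\qquad a\cdots b=b\cdots a .
\]
A given relation has each type with probability $m^{-4}$. The first type makes $a$ both a suffix fork and a prefix fork. The second type gives a loop $a\to a$. So the presentation is unbounded as soon as both types occur. This happens with probability at least $m^{-8}$ when $k\geq2$, and with probability at least $1-2(1-m^{-4})^k$ for every $k$. We conclude by Theorem~\ref{T:main}.
\end{proof}

\end{document}
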